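\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newcommand{\D}{D}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{^\mathsf{T}}

\title{An asymmetric distribution with symmetric halfspace depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Nagy's theorem that halfspace depth does not determine a probability distribution in $\R^d$, $d \geq 2$. An explicit distribution on $d+1$ rays has the same depth as its reflection through the origin.
\end{abstract}

\maketitle

Let $X$ be a random vector in $\R^d$ with distribution $P$. The halfspace depth of \citet{Tukey1975} assigns to each point $x \in \R^d$ the number
\[
  \D(x;P) = \inf_{u \in \R^d \setminus \{0\}} \PP\left( u\tr X \geq u\tr x \right).
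\]
Writing $\leq$ in place of $\geq$ gives the same function, since $u$ may be replaced by $-u$. For a survey of the depth and its geometry, see \citet{Nagy_etal2019}.

The depth characterization conjecture asserted that $P$ can always be recovered from $\D(\cdot\,;P)$. Positive results were obtained for finitely supported distributions \citep{Struyf_Rousseeuw1999, Koshevoy2002} and for distributions with smooth depth contours \citep{Kong_Zuo2010}. \citet{Nagy2021} refuted the general conjecture with two distributions specified by their characteristic functions. That proof uses positive definiteness results of L\'evy and Schoenberg, Bochner's theorem, the projection property of $\alpha$-symmetric distributions, and a variant of H\"older's inequality. The earlier construction closest to ours is a second example of \citet[Section~2.2]{Nagy2020}. As recorded by \citet[Example~2]{Laketa_Nagy2022}, it compares a mixture of Cauchy distributions on the coordinate axes with a weighted sum of a product Cauchy distribution and an atom. It calls for two different depth computations, and its two measures have unequal total masses, $1$ and $(d+1)/(2d)$.

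Here we prove the theorem of \citet{Nagy2021} by one direct computation, with no auxiliary results. We share with the second example the idea of putting heavy-tailed mass on finitely many lines through the origin. The new step is to use $d+1$ rays whose direction vectors add up to zero. The depth is then an even function although the distribution is not symmetric, so the second distribution is simply the reflection of the first.

\begin{theorem*}
In every dimension $d \geq 2$, there are two distinct probability distributions $P$ and $Q$ on $\R^d$ that satisfy $\D(x;P) = \D(x;Q)$ at every $x \in \R^d$.
\end{theorem*}

\begin{proof}
Let $v_1, \dots, v_d$ be the standard basis of $\R^d$, and put $v_0 = -(v_1 + \dots + v_d)$. Take $V$ uniform on $\{v_0, \dots, v_d\}$ and, independently, a positive random variable $R$ with
\[
  \PP(R \geq t) = \frac{1}{1+t} \quad \mbox{for } t \geq 0.
\]
Let $P$ be the distribution of $X = RV$, and $Q$ that of $-X$. With probability $1/(d+1)$ all coordinates of $X$ are strictly negative. Because $d \geq 2$, this never happens for $-X$. Hence $P \neq Q$.

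By the definition of the depth, $\D(x;Q) = \D(-x;P)$. In particular, the two depths agree at the origin. For $x = (x_1, \dots, x_d)\tr \neq 0$, set $x_0 = 0$ and
\[
  r = \max_{0 \leq i \leq d} x_i - \min_{0 \leq i \leq d} x_i > 0.
\]
Since $x$ and $-x$ give the same $r$, it is enough to prove that
\begin{equation} \label{depth}
  \D(x;P) = \frac{1}{(d+1)(1+r)}.
\end{equation}

Given $u = (u_1, \dots, u_d)\tr \neq 0$, set $u_0 = -(u_1 + \dots + u_d)$, so that $u\tr v_i = u_i$ for $i = 0, \dots, d$. The numbers $u_0, \dots, u_d$ add up to zero. After multiplying $u$ by a positive constant, we may therefore assume that the positive ones add up to $1$ and the negative ones to $-1$. Then $u\tr x = \sum_{i=0}^d u_i x_i \leq r$, and each $u_i$ is at most $1$. Consequently,
\[
\begin{aligned}
  (d+1)\, \PP\left( u\tr X \geq u\tr x \right)
  & \geq \sum_{i=0}^d \PP\left( u_i R \geq r \right)
  = \sum_{i \colon u_i > 0} \frac{u_i}{u_i + r} \\
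  & \geq \sum_{i \colon u_i > 0} \frac{u_i}{1 + r}
  = \frac{1}{1+r}.
\end{aligned}
\]
To attain this bound, choose $j, k \in \{0, \dots, d\}$ with $x_j - x_k = r$, and take $u_j = 1$, $u_k = -1$, and all other $u_i$ equal to $0$. These $d+1$ numbers add up to zero, so they come from a vector $u \neq 0$. For this vector $u\tr x = r$, and the only positive $u_i$ equals $1$, so both inequalities are equalities. This proves~\eqref{depth}.
\end{proof}

In the plane, $P$ lives on three rays and $Q$ on the three opposite rays, and their common depth contours are the hexagons $\max\{|x_1|, |x_2|, |x_1 - x_2|\} = r$. In every dimension $d \geq 2$ the two distributions are atomless and mutually singular, and neither is concentrated on a hyperplane. Unlike the stable distributions of \citet{Nagy2021}, they have no Lebesgue densities.

Other radial laws work equally well. The proof needs only that $\PP(aR \geq r) \geq a\, \PP(R \geq r)$ for $0 < a \leq 1$ and $r > 0$, which says that $t\, \PP(R \geq t)$ is nondecreasing in $t > 0$. For any such positive $R$, the right-hand side of~\eqref{depth} becomes $\PP(R \geq r)/(d+1)$. The same effect is familiar in risk theory, where spreading an exposure over several very heavy-tailed losses increases the probability of a large loss; see \citet{Chen_etal2022}. The condition forces $R$ to have infinite mean, so the argument does not address the characterization problem for integrable distributions.

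\end{document}
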